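\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\proofname}{\upshape\bfseries Proof}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}\ }

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\Tot}{\operatorname{Tot}}
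\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\Large\bf Pseudoconvex hypersurfaces\\[3mm] and holomorphic affine connections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{center}
\begin{minipage}{0.8\linewidth}\small
{\bf Abstract}\\
Let $M$ be a compact complex manifold of dimension at least 3 whose
tangent bundle has a holomorphic connection, not necessarily flat. We prove that
every compact connected strictly pseudoconvex hypersurface in $M$ bounds a Stein
domain, with three kinds of exceptions. Up to a finite covering, these are the
linear Hopf manifolds and certain elliptic bundles over abelian varieties and over
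ball quotients. As a consequence, we classify the locally conformally
K\"ahler manifolds with potential, in particular the Vaisman manifolds and the
submanifolds of Hopf manifolds, which admit a holomorphic connection.
All of them admit a flat affine structure.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Holomorphic connections: history and examples}

By {\bf a holomorphic connection on a complex manifold} we mean a holomorphic
connection on its tangent bundle. Nothing is assumed about
its curvature or torsion. When both vanish, the connection is called
{\bf a flat affine structure}. Manifolds are connected, and coverings are unramified.

Inoue, Kobayashi and Ochiai \cite{IKO} proved that a compact K\"ahler manifold with
a holomorphic connection is finitely covered by a torus. They also classified the
compact surfaces which admit one (see also \cite{Kl, Du}). The non-K\"ahler
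surfaces on their list are certain Hopf surfaces, the Kodaira surfaces, the
minimal properly elliptic surfaces with odd $b_1$, and the Inoue surfaces.
There is no such list in higher dimension.

Ornea and Verbitsky \cite{OV2} studied holomorphic connections on Hopf manifolds.
They showed that a Hopf manifold with a flat affine structure is linear,
and asked about connections with non-zero curvature. The natural
setting for this problem is the class of locally conformally K\"ahler (LCK)
manifolds with potential. It contains the Vaisman manifolds, and in dimension
at least 3 its compact members are the closed submanifolds of linear
Hopf manifolds (\cite{OV1, OV3}). Biswas and Dumitrescu \cite{BD} have treated
Vaisman manifolds with trivial canonical bundle. We solve the problem for
all compact LCK manifolds with potential of dimension at least 3, and for a larger
class whose definition involves no metric.

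\begin{definition}
Let $\Sigma\subset M$ be a smooth, compact, connected, embedded real hypersurface.
It is {\bf strictly pseudoconvex} if its Levi form is definite. Its pseudoconvex
side is then called {\bf the inner side}. Following Kato \cite{Ka1, Ka2}, we
call $\Sigma$ {\bf global} if $M\setminus\Sigma$ is connected.
\end{definition}

For a line bundle $L$, denote by $\Tot^\circ(L)$ its total space with the zero
section removed.

\begin{definition}\label{models}
{\bf A model manifold} is a manifold of one of the following types.
\begin{description}
\item[$(+)$] A linear Hopf manifold $(\C^n\setminus 0)/\langle A\rangle$, where
$A$ is an invertible linear contraction.
\item[$(0)$] An elliptic bundle $\Tot^\circ(L^{-1})/\langle q\rangle$, where $L$ is
an ample line bundle on an abelian variety, and $q\in\C$, $0<|q|<1$.
\item[$(-)$] An elliptic bundle $\Tot^\circ(L^{-1})/\langle q\rangle$, with $q$ as above,
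where $L$ is a line bundle on a smooth compact ball quotient $B$, and $c_1(L)$ is a positive
multiple of $c_1(K_B)$ in $H^2(B,\R)$.
\end{description}
\end{definition}

The three types correspond to the three Sasakian space forms. Each model contains
a global strictly pseudoconvex hypersurface, namely the image of an ellipsoid or of a
circle bundle. Each model also has a flat affine structure (Proposition \ref{flat}).

\subsection{The main theorem and its applications}

\begin{theorem}\label{main}
Let $M$ be a compact complex manifold, $\dim_\C M\geq 3$, which admits a holomorphic
connection, and let $\Sigma\subset M$ be a strictly pseudoconvex hypersurface.
\begin{description}
\item[(a)] If $\Sigma$ is not global, its inner side is a Stein domain.
\item[(b)] If $\Sigma$ is global, then $M$ is finitely covered by a model manifold.
Moreover, $M$ itself admits a flat affine structure.
\end{description}
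\end{theorem}

This is reminiscent of the decomposition of 3-manifolds along spheres, with Stein domains
in the role of balls and the models in the role of $S^1\times S^2$.

\begin{corollary}\label{lck}
Let $M$ be a compact LCK manifold with potential, for example a Vaisman manifold,
$\dim_\C M\geq 3$. Then the following are equivalent.
\begin{description}
\item[(i)] $M$ admits a holomorphic connection.
\item[(ii)] $M$ admits a flat affine structure.
\item[(iii)] $M$ is finitely covered by a model manifold.
\end{description}
\end{corollary}

The theorem also applies to many infinite coverings, including the holonomy covering
of any flat affine manifold.

\begin{corollary}\label{covers}
Let $M$ be a compact complex manifold with a holomorphic connection,
$\dim_\C M\geq 3$, which is not finitely covered by a model. Let
$\hat M\to M$ be a Galois covering with residually finite group. Then every
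strictly pseudoconvex hypersurface in $\hat M$ bounds a relatively compact Stein domain.
\end{corollary}

Two limitations should be noted. In Theorem \ref{main} (b), the given connection
need not itself be flat. Also, we do not classify the manifolds which have no global
strictly pseudoconvex hypersurface. In particular, we leave open the classification
for LCK manifolds without potential, where Oeljeklaus--Toma manifolds provide
further flat affine examples.

\subsection{Plan of the proof}

Following Kato, we cut $M$ along a global hypersurface and fill in the concave
boundary. This produces a contraction $F$ of a Stein space. In general $F$
collapses some subvarieties, and its fixed point is an arbitrary normal isolated singularity.

The first half of the proof shows that nothing is collapsed. In Section \ref{sec-exc}
we expand holomorphic functions along the geodesics which issue from an exceptional
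curve, and find a rational curve in the exceptional set. This curve might pass through
the singular point, where the connection is not defined. In Section \ref{sec-global}
we move it away from that point by iterating $F$. Since $M$ contains no rational
curves, it follows that $M$ is a quotient of a punctured weighted cone.

The second half (Section \ref{sec-cones}) classifies the cones. An invariant connection
has a residue, which determines the Chern numbers we need on the base orbifold.
If the base is not Fano, the Miyaoka--Yau and Cauchy--Schwarz inequalities point
in opposite directions, and the base has constant holomorphic sectional
curvature. This is in the spirit of Kobayashi and Ochiai \cite{KO}. A Fano base need not
have a K\"ahler--Einstein metric. There we adapt the semistability argument of Biswas
\cite{Bi} to obtain a flat connection, and then construct coordinates. This last step
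is a case of the graded Zariski--Lipman theorem \cite{Ho}, which we prove directly.

\section{Preliminaries}

\subsection{The exponential map}

\begin{claim}\label{norational}
Let $N$ be a complex manifold with a holomorphic connection, and $\nu:C\to N$ a holomorphic
map from a smooth compact curve. Then $\deg\nu^*TN=0$. If $C=\PP^1$, then $\nu$ is constant.
\end{claim}

\begin{proof}
A holomorphic connection on a bundle over a curve is flat, so the degree vanishes.
If $C=\PP^1$, the bundle $\nu^*TN$ is trivial, and $d\nu:T\PP^1\to\nu^*TN$ must be zero.
\end{proof}

The geodesics of a holomorphic connection define a holomorphic map $\exp$ from a
neighbourhood of the zero section of $TN$ to $N$. Its restriction $\exp_x$ to
$T_xN$ has identity differential at $0$. The next lemma is the argument
of \cite[Theorem 6.5]{OV2}, in a form which does not use flatness. We say that
a map $\gamma$ {\bf contracts $N$ to $o$} if $\gamma^k\to o$ uniformly on compact sets.

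\begin{lemma}\label{linear}
Let $(N,\nabla)$ be a complex manifold with a holomorphic connection, and $\gamma$ an
automorphism of $(N,\nabla)$ contracting $N$ to $o$. Then $\exp_o$ extends to a
biholomorphism $T_oN\to N$, which linearizes every automorphism of $(N,\nabla)$ fixing $o$.
\end{lemma}

\begin{proof}
Any such automorphism $g$ satisfies $g\circ\exp_o=\exp_o\circ\, d_og$ near $0$.
Put $A=d_o\gamma$; this is a linear contraction. The maps
$\gamma^{-k}\circ\exp_o\circ A^k$ and $A^{-k}\circ\exp_o^{-1}\circ\gamma^k$ are defined
on any given compact set for large $k$. They do not depend on $k$ and are mutually inverse.
The relation for $g$ then holds everywhere by analytic continuation.
\end{proof}

\subsection{Stein fillings and exceptional sets}

A strictly pseudoconvex hypersurface has {\bf a collar} $U=\{|\rho|<\varepsilon\}$, where
$\rho$ is strictly plurisubharmonic without critical points, $\Sigma=\{\rho=0\}$, and
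$\rho<0$ on the inner side. We always take $U$ relatively compact in a bigger collar.

\begin{theorem}[Rossi, Andreotti--Siu; \cite{Ro, AS}]\label{filling}
If $\dim_\C U\geq 3$, then $U$ is an open subset of a connected normal Stein space $X$
such that $X\setminus\{\rho>c\}$ is compact whenever $|c|<\varepsilon$.
\end{theorem}

We call $X$ {\bf the Stein filling} of $U$. It is unique, because $\calo(X)=\calo(U)$
by the Hartogs theorem. Let $Y$ be another connected normal space containing $U$, with all
$Y\setminus\{\rho>c\}$ compact. By \cite{Gr}, $Y$ is holomorphically convex, and its Remmert
reduction is a Stein filling of $U$. This gives a proper bimeromorphic map
\begin{equation}\label{remmert}
\pi:Y\to X,
\end{equation}
which is the identity on $U$ and an isomorphism over the complement of a finite set.

By Hironaka's Chow lemma \cite{Hi}, the fibres of $\pi$ are images of projective varieties.
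Hence all their irreducible subvarieties are Moishezon. In particular, {\em either $\pi$
is an isomorphism, or $Y$ contains a compact curve}. Every compact irreducible
curve in $Y$ lies in a fibre of $\pi$.

\section{Exceptional curves and geodesics}\label{sec-exc}

\begin{lemma}\label{levi}
Let $\Lambda$ be a line bundle of positive degree on a smooth compact curve. Then every germ
of a meromorphic function along the zero section extends to the ruled surface
$\PP(\Lambda\oplus\calo)\supset\Tot(\Lambda)$.
\end{lemma}

\begin{proof}
Choose a metric of positive curvature on $\Lambda$. The function $|v|^{-2}$ is strictly
plurisubharmonic outside the zero section. Thus each tube $\{|v|<s\}$ has
strictly pseudoconcave boundary, and by E.~E.~Levi's extension theorem (see \cite{Si})
a meromorphic function on it extends to a bigger tube. Our function therefore extends
to $\Tot(\Lambda)$. This is the complement of a point in the normal surface obtained by
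contracting the section at infinity, and meromorphic functions extend across such a point.
\end{proof}

\begin{proposition}\label{rational}
Let $\pi:Y\to X$ be as in \eqref{remmert}, and let $C_0\subset Y$ be a compact irreducible
curve. Assume that some neighbourhood of $C_0$ is smooth and has a holomorphic connection.
Then $Y$ contains a rational curve.
\end{proposition}

\begin{proof}
{\bf Step 1:} Let $n=\dim Y$, let $\nu:C\to C_0$ be the normalization, and put $E=\nu^*TY$.
The exponential map gives a submersion $\exp$ from a ball bundle in $\Tot(E)$ to $Y$.
For $f\in\calo(X)$, consider the Taylor expansion along the fibres:
\begin{equation}\label{taylor}
f(\pi(\exp v))=\sum_{k\geq0}f_k(v),\qquad f_k\in H^0(C,\operatorname{Sym}^kE^*).
\end{equation}
We claim that, for varying $f$ and $k$, the differentials $df_k$ span the
cotangent space of $\Tot(E)$ at some point.

At a point $c$ of the zero section, the map $v\mapsto(\exp v,\exp(v/2))$ has differential
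\[
T_cC\oplus E_c\ni(u,w)\ \mapsto\ \big(d\nu(u)+w,\ d\nu(u)+w/2\big).
\]
This is injective when $d_c\nu\neq0$. Since $\exp$ is a submersion, we can find a nearby point $v$
where the map is still an immersion, and such that $\pi$ is a local isomorphism at both
$\exp v$ and $\exp(v/2)$. As $X$ is Stein, the differentials of the functions
$\sum f_k$ and $\sum 2^{-k}f_k$ span the cotangent space at $v$. The claim follows.

\step2 By Step 1, the ring $\bigoplus_kH^0(C,\operatorname{Sym}^kE^*)$ has transcendence degree
$n+1$. In other words, $\calo(1)$ is big on the $n$-dimensional manifold $\PP(E)$ of lines
in $E$. On the other hand, $c_1(\calo(1))^n=\deg E^*=0$ by Claim \ref{norational}.
So $\calo(1)$ is not nef, and there is a smooth compact curve $C'\to\PP(E)$ on which
$\calo(-1)$ has positive degree. This gives a line subbundle $\Lambda$ of positive degree
in the pullback of $E$ to $C'$.

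For $k>0$, the restriction of $f_k$ to $\Lambda$ is a section of $\Lambda^{-k}$, hence zero.
The term $f_0$ is the constant $f(\pi(C_0))$. By \eqref{taylor}, $\exp$ maps a connected
neighbourhood $W$ of the zero section of $\Lambda$ into a fibre of $\pi$.
This map is non-constant on each fibre of $\Lambda$.

\step3 Let $Z$ be the smallest analytic subset of $Y$ containing $\exp(W)$. It is compact,
irreducible and Moishezon. Choose a bimeromorphic morphism $Z'\to Z$ with $Z'$ projective.
The map $W\to Z$ lifts to a meromorphic map from $W$ to $Z'$, which extends to
$\PP(\Lambda\oplus\calo)$ by Lemma \ref{levi}. A general fibre of this ruled surface
gives a non-constant map $\PP^1\to Z$.
\end{proof}

\section{Global hypersurfaces and cones}\label{sec-global}

In this section, $M$ is a compact complex manifold of dimension $n\geq3$ with
a holomorphic connection, and $\Sigma\subset M$ is a global strictly pseudoconvex hypersurface.

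\subsection{The contraction associated with a hypersurface}

Cutting $M$ along $\Sigma$ and gluing copies of the result, we get a connected
$\Z$-covering $\tilde M$. Let $U_0\subset\tilde M$ be a lift of a collar of $\Sigma$.
Let $\gamma$ be the generator of the deck group which moves $U_0$ to its inner side, and put
$U_k=\gamma^kU_0$. Denote by $N_k\subset\tilde M$ the union of $U_0$, $U_k$ and the region
between them.

Let $X$ be the Stein filling of $U_0$. Gluing $X$ to $N_k$ by $\gamma^k:U_0\to U_k$, we
obtain a normal space
\[
Y_k=N_k\cup\sigma_k(X),
\]
where $\sigma_k:X\to Y_k$ is an open embedding. Its image is relatively compact for $k\geq1$.
Let $\pi_k:Y_k\to X$ be the map \eqref{remmert}, and put
\[
F=\pi_1\circ\sigma_1:X\to X.
\]
The open subset $\gamma^kN_1\cup\sigma_{k+1}(X)$ of $Y_{k+1}$ is a copy of $Y_1$. Applying
$\sigma_k\circ\pi_1$ on this subset and the identity elsewhere, we get a proper map
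$p_k:Y_{k+1}\to Y_k$. It is an isomorphism over the complement of a finite set, and
\begin{equation}\label{tower}
p_k\circ\sigma_{k+1}=\sigma_k\circ F,\qquad \pi_{k+1}=\pi_k\circ p_k,\qquad
\pi_k\circ\sigma_k=F^k.
\end{equation}

The following fact is classical.

\begin{claim}\label{ritt}
The iterates $F^k$ converge uniformly to a fixed point $o\in X$.
\end{claim}

\begin{proof}
Since $F(X)$ is relatively compact in the Stein space $X$, the iterates form a normal
family. Let $g=\lim F^{k_j}$, with $k_j$ strictly increasing. Passing to a subsequence, we may
assume that $F^{k_{j+1}-k_j}$ converges to a map $h$. Then $h\circ g=g$. The fixed set of $h$
is compact and analytic, hence finite. So $g$ is a constant $o$, and $F(o)=o$ because $g$
commutes with $F$. Any other limit is also constant and fixes $o$, so it equals $g$.
The convergence is uniform because $F(X)$ is relatively compact.
\end{proof}

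\subsection{The contraction is an embedding}

We use Chevalley's lemma \cite{Ch}: if $I_1\supset I_2\supset\cdots$ are ideals in a complete
Noetherian local ring with maximal ideal $\gm$, and $I_\infty=\bigcap I_k$, then for each $d$
one has $I_k\subset I_\infty+\gm^{d}$ for all large $k$.

\begin{lemma}\label{escape}
Let $C_0\subset Y_l$ be a compact irreducible curve. Then, for some $k\geq l$, its strict
transform in $Y_k$ is contained in $N_k\subset\tilde M$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $C$ be the normalization of $C_0$, and let $\nu_k:C\to Y_k$, $k\geq l$,
parametrize the strict transforms, so that $p_k\circ\nu_{k+1}=\nu_k$. Suppose that
$\nu_k(C)$ meets $\sigma_k(X)$ for every $k$. By \eqref{tower}, $\nu_k(C)$ then meets
$\sigma_k(F^j(X))$ for every $j$, and therefore contains $\sigma_k(o)$.

The sets $\nu_k^{-1}(\sigma_k(o))$ are finite, non-empty and decreasing in $k$,
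so they have a common point $c$. Let $u_k:(C,c)\to(X,o)$ be the germ of
$\sigma_k^{-1}\circ\nu_k$. These germs are non-constant, and
\[
F\circ u_{k+1}=u_k,\qquad F^k\circ u_k=\pi_k\circ\nu_k\equiv o.
\]

\step2 Choose $f\in\calo_{X,o}$ vanishing at $o$ such that $f\circ u_l$ has finite order $d$.
Let $I_k$ be the ideal of the completion $\hat\calo_{X,o}$ formed by the elements whose
pullbacks by $u_l,\dots,u_k$ vanish. Then $f\circ F^k\in I_k$. For large $k$,
Chevalley's lemma gives $f\circ F^k\in I_\infty+\gm^{d+1}$. Hence the pullback of
$f\circ F^k$ by any $u_j$ has order greater than $d$. This is absurd, because
$f\circ F^k\circ u_{k+l}=f\circ u_l$.
\end{proof}

\begin{proposition}\label{vertex}
One can add a point $o$ to $\tilde M$ in such a way that $\cC=\tilde M\cup\{o\}$ is a normal
complex space, and $\gamma$ is an automorphism contracting $\cC$ to $o$.
\end{proposition}

\begin{proof}
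Suppose that $\pi_1$ is not an isomorphism. Then $Y_1$ contains a compact curve. By Lemma
\ref{escape}, so does $N_l$ for some $l$. Proposition \ref{rational} now gives a rational curve
in $Y_l$. Applying Lemma \ref{escape} again, we find a rational curve in $\tilde M$,
which contradicts Claim \ref{norational}.

So $\pi_1$ is an isomorphism, and the same is true of all $p_k$ and $\pi_k$. The map $F$ is an
open embedding of $X$ into the compact set $K=X\setminus U_0$, and $\pi_k$ identifies $N_k$
with $X\setminus F^k(K)$. By Claim \ref{ritt}, $\bigcap F^k(K)=\{o\}$. Thus
$\bigcup N_k$ is identified with $X\setminus\{o\}$, and $\gamma$ with $F$. We obtain $\cC$ by gluing
$X$ to $\tilde M$ along this set.
\end{proof}

\subsection{The $\C^*$-action}

\begin{definition}
{\bf A cone} is an irreducible normal closed subvariety $\cC\subset\C^N$ invariant under an action
$t\cdot z=(t^{a_1}z_1,\dots,t^{a_N}z_N)$ of $\C^*$ with all $a_i>0$, such that the action
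on $\cC$ is effective and $\cC^\circ=\cC\setminus0$ is smooth.
\end{definition}

The next statement is known (see \cite{OV1, OV3, Mo}). We recall the proof, because
we need the action to commute with $\gamma$.

\begin{proposition}\label{cone}
The space $\cC$ of Proposition \ref{vertex} is isomorphic to a cone with vertex $o$, whose
$\C^*$-action commutes with $\gamma$.
\end{proposition}

\begin{proof}
Consider the Banach space of bounded holomorphic functions on $F(X)$ vanishing at $o$.
The operator $\gamma^*$ on it is compact by Montel's theorem, and its eigenvalues have
modulus less than 1. This space maps equivariantly onto $\gm_o/\gm_o^2$, where $\gamma^*$ is
invertible. By the Riesz--Schauder theorem, a finite-dimensional sum $V$ of root spaces with
non-zero eigenvalues already maps onto $\gm_o/\gm_o^2$. The evaluation map $\iota$ to $V^*$ is
an embedding near $o$, and $\iota\circ\gamma=A\circ\iota$ for an invertible linear
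contraction $A$. The formula $\iota=A^{-k}\circ\iota\circ\gamma^k$ extends it to an injective
immersion of $\cC$, which is proper because $M$ is compact.

Let $G$ be the Zariski closure of $\langle A\rangle$, a commutative group. The image of the ideal of
$\iota(\cC)$ in each $\calo_{V^*,0}/\gm^j$ is $A$-invariant, hence $G$-invariant. By Krull's
theorem, $G$ preserves the germ of $\iota(\cC)$. Since it commutes with $A$, it preserves $\iota(\cC)$.

The group $G$ contains the semisimple part $\diag(\alpha_i)$ of $A$. So it contains
$\diag(t^{a_i})$ for any integer vector $(a_i)$ orthogonal to all integer vectors $(k_i)$ with
$\prod\alpha_i^{k_i}=1$. This rational linear system has the positive solution $(-\log|\alpha_i|)$,
hence a positive integer solution. Taking the $a_i$ coprime makes the action effective.
\end{proof}

\section{Holomorphic connections on cones}\label{sec-cones}

Let $\cC$ be a cone of dimension $n\geq3$, and $\xi$ the holomorphic vector field generating the
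$\C^*$-action. The quotient $B=\cC^\circ/\C^*$ is a compact orbifold of dimension $m=n-1\geq2$.
Bundles and sheaves on $B$ are understood in the orbifold sense, that is, as equivariant
bundles and sheaves on $\cC^\circ$. The bundle $T\cC^\circ$ defines a bundle $E$ on $B$, with an exact sequence
\begin{equation}\label{euler}
0\to\calo_B\stackrel{\xi}{\longrightarrow}E\to TB\to0.
\end{equation}

Choose a smooth function $r>0$ on $\cC^\circ$ with $r(t\cdot x)=|t|\,r(x)$, and put
\[
\theta=\partial\log r^2,\qquad \omega=\frac{1}{2\pi\sqrt{-1}}\,d\theta.
\]
The form $\theta$ is invariant, $\theta(\xi)=1$, and $\omega$ descends to $B$. We choose $r$ so that
$\omega$ is K\"ahler on $B$; for example, $r$ can be defined by $\sum|z_i|^2r^{-2a_i}=1$. By the
$\partial\bar\partial$-lemma, every K\"ahler form in the class $[\omega]$ comes from some such $r$.

Hodge theory and the theorems of Aubin and Yau hold on K\"ahler orbifolds (\cite{EK, BG}).
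We define the degree and the slope of a torsion-free sheaf by
\[
\deg Q=\frac{\int_Bc_1(Q)\wedge\omega^{m-1}}{\int_B\omega^m},\qquad
\mu(Q)=\frac{\deg Q}{\operatorname{rk}Q}.
\]

\subsection{The residue of an invariant connection}

\begin{definition}
Let $Q$ be an equivariant bundle on $\cC^\circ$ with an invariant holomorphic connection $D$.
{\bf The residue} of $D$ is the invariant endomorphism $\phi=D_\xi-\Lie_\xi$ of $Q$.
\end{definition}

The eigenvalues of $\phi$ are constant, since $B$ is compact. Let $Q=\bigoplus Q_\lambda$ be the
decomposition into generalized eigenbundles. Composing $D$ with the projection to $Q_\lambda$,
we get an invariant holomorphic connection on $Q_\lambda$, with residue $\phi|_{Q_\lambda}$.

\begin{lemma}\label{chern}
One has $c_1(Q)=(\tr\phi)[\omega]$ and
\[
\int_B\ch_2(Q)\wedge\omega^{m-2}=\frac{\tr\phi^2}{2}\int_B\omega^m.
\]
In particular, $\mu(Q_\lambda)=\lambda$, and all eigenvalues of $\phi$ are real.
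\end{lemma}

\begin{proof}
The smooth connection $D'=D+\bar\partial-\theta\otimes\phi$ is invariant, and invariant sections
are $D'$-parallel along the orbits. So $D'$ descends to $B$. Since $D$ and $\phi$ are holomorphic,
the curvature $\Theta$ of $D'$ satisfies
\[
\frac{\sqrt{-1}}{2\pi}\,\Theta=\omega\otimes\phi+(\text{a form of type }(2,0)).
\]
The $(2,0)$-part does not contribute to the integral of $\ch_2(Q)\wedge\omega^{m-2}$.
The class $c_1(Q)-(\tr\phi)[\omega]$ has type $(1,1)$ and is represented by a closed $(2,0)$-form,
so it vanishes. The last assertion follows by applying this to $Q_\lambda$.
\end{proof}

Assume now that $\cC^\circ$ has a holomorphic connection. Its average over $S^1\subset\C^*$ is
a $\C^*$-invariant holomorphic connection on $E$. Let $\phi$ be the residue, and put $\tau=\tr\phi\in\R$.
By \eqref{euler} and Lemma \ref{chern},
\[
c_1(B)=\tau[\omega].
\]
We consider two cases, according to the sign of $\tau$.

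\subsection{The case $\tau\leq0$}

\begin{theorem}\label{nonpositive}
If $\tau\leq0$, the class $[\omega]$ contains a K\"ahler metric of constant holomorphic
sectional curvature. It is flat if $\tau=0$ and negatively curved if $\tau<0$.
\end{theorem}

\begin{proof}
By the theorems of Aubin and Yau, we may take $\omega$ to be K\"ahler--Einstein.
The Chern forms of such a metric satisfy the pointwise inequality
\[
\big(2(m+1)c_2-m\,c_1^2\big)\wedge\omega^{m-2}\geq0,
\]
with equality everywhere if and only if the holomorphic sectional curvature is constant (\cite{CO}).
Now $2(m+1)c_2-m\,c_1^2=c_1^2-2n\ch_2$, and $TB$ has the same Chern classes as $E$.
By Lemma \ref{chern}, the integral of the left-hand side is
\[
\big((\tr\phi)^2-n\tr\phi^2\big)\int_B\omega^m.
\]
Since the $n$ eigenvalues of $\phi$ are real, this is non-positive by the Cauchy--Schwarz inequality.
So equality holds everywhere. The sign of the curvature is the sign of $c_1(B)$.
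\end{proof}

\begin{proposition}\label{flat}
Let $\cC$ be any cone such that $\omega$ has constant holomorphic sectional curvature $\leq 0$.
Let $G$ be the group of automorphisms of $\cC^\circ$ commuting with $\C^*$. Then $G/\C^*$ is finite,
and $\cC^\circ$ has a $G$-invariant flat affine structure.
\end{proposition}

\begin{proof}
{\bf Step 1:} An element $g\in G$ preserves $[\omega]$. It therefore preserves $\omega$, by uniqueness of
the K\"ahler--Einstein metric. Then $\log(g^*r/r)$ is pluriharmonic on $B$, hence constant.
So $G=\C^*\cdot G_1$, where $G_1$ is the subgroup preserving $r$. The group $G_1$ is compact,
because it is a closed group of isometries of the Sasakian manifold $\{r=1\}$.

A vector field $v$ in its Lie algebra preserves $\theta$, so $i_vd\theta=-d(\theta(v))$.
Thus $v$ induces a Hamiltonian Killing field on $B$. Such a field has a zero, and it is parallel by
Bochner's theorem, so it vanishes. Therefore the identity component of $G_1$ is $S^1$, and $G/\C^*$ is finite.

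\step2 Consider the following triples $(\Omega,\xi,r)$, where $\Omega$ is a domain in $\C^n$.
In the flat case,
\[
\Omega=\{(z,w)\in\C^m\times\C\},\qquad \xi=\frac{\partial}{\partial w},\qquad \log r=\Re w+|z|^2.
\]
In the negative case, put $h=|z_0|^2-|z_1|^2-\dots-|z_m|^2$ and
\[
\Omega=\{h>0\},\qquad \xi=-\kappa\sum_i z_i\frac{\partial}{\partial z_i},\qquad r=h^{-1/(2\kappa)}.
\]
The orbit space of $\xi$ is $\C^m$ or the ball, and $r$ defines on it a metric of constant holomorphic
sectional curvature. We choose $\kappa>0$ so that this curvature is that of $B$.

Every holomorphic isometry of the orbit space lifts to an affine automorphism of $(\Omega,\xi,r)$.
For the ball, the lift lies in the unitary group of $h$. For $\C^m$, it is
\[
(z,w)\mapsto\big(Pz+b,\ w-2\langle Pz,b\rangle-|b|^2\big),\qquad P\in U(m).
\]
The flow of $\xi$ is affine as well.

\step3 The triple $(\cC^\circ,\xi,r)$ is locally isomorphic to $(\Omega,\xi,r)$. Indeed, the local orbit
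spaces are holomorphically isometric. Lift such an isometry to a biholomorphism preserving $\xi$. The two
functions $\log r$ then differ by the real part of a holomorphic function on the orbit space, and we correct
the lift by flowing along $\xi$ for this time.

A local automorphism of $\Omega$ which preserves $\xi$ and multiplies $r$ by a constant is affine.
Indeed, by Step 2 we may assume that it acts trivially on the orbit space. It is then the flow of $\xi$
for a holomorphic time with constant real part, that is, for a constant time.
So our local isomorphisms form an affine atlas, and by Step 1 the group $G$ acts affinely.
\end{proof}

In particular, the models of types $(0)$ and $(-)$ have flat affine structures.

\subsection{The case $\tau>0$}

By Yau's theorem, we may now choose $\omega$ with positive Ricci curvature.
Denote by $\mu_{\min}$ and $\mu_{\max}$ the extreme slopes of the Harder--Narasimhan filtration.
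We need three standard facts.

\begin{description}
\item[(A)] {\em $\mu_{\min}(TB)>0$.} Indeed, $\Omega^k_B$ has negative mean curvature for $k\geq1$.
By the Bochner vanishing theorem, every line bundle with a non-zero map to $\Omega^k_B$ has negative degree.

\item[(B)] {\em The group $\pi_1(\cC^\circ)$ is finite.} Indeed, after shrinking the circle orbits, the metric
on the compact manifold $\{r=1\}$ has positive Ricci curvature (see \cite{BG}), and Myers' theorem applies.

\item[(C)] {\em The tensor product of semistable sheaves on $B$, taken modulo torsion, is semistable.}
For normal projective varieties this is \cite[Theorem 3.1.4]{HL}. To reduce to that case, normalize a component of the
preimage of $\cC$ under $(z_i)\mapsto(z_i^{a_i})$. This is a ramified Galois cover of $\cC$, and an ordinary
cone over a normal projective variety. Pullback to this variety preserves and reflects semistability,
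because the maximal destabilizing subsheaf is Galois invariant.
\end{description}

\begin{lemma}\label{semistable}
Each bundle $E_\lambda$ is semistable, and each eigenvalue $\lambda$ is positive.
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $S\subset E_\lambda$ be the maximal destabilizing subsheaf, and suppose that $S\neq E_\lambda$.
Then $\mu(S)>\lambda>\mu_{\max}(E_\lambda/S)$. The connection on $E_\lambda$ defines a morphism of sheaves
\[
\beta:E\otimes S\to E_\lambda/S,\qquad \beta(v\otimes s)=D_vs \bmod S.
\]
Its restriction to $\xi\otimes S\cong S$ vanishes, by comparison of slopes. So $\beta$ factors through
$TB\otimes S$. By (A) and (C), $\mu_{\min}(TB\otimes S)>\mu(S)$, hence $\beta=0$.

Thus $S$ is preserved by the connection. A coherent sheaf with a holomorphic connection is locally free,
and the residue on $S$ has the single eigenvalue $\lambda$. Lemma \ref{chern} gives $\mu(S)=\lambda$, a contradiction.

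\step2 Suppose that $\lambda\leq0$. Let $\xi_\lambda$ be the component of $\xi$ in $E_\lambda$, and let $S$ be the
saturation of the subsheaf it generates (so $S=0$ if $\xi_\lambda=0$). Then $\deg S\geq0$, and $E_\lambda/S$ is a
torsion-free quotient of $TB$ of degree $\leq0$. By (A), this quotient is zero.

So $E_\lambda$ is a line bundle of degree $\leq0$ with a non-zero section $\xi_\lambda$, which therefore has
no zeros. The projection $E\to E_\lambda\cong\calo_B$ is an invariant holomorphic 1-form $\alpha$ with
$\alpha(\xi)=1$. Then $\theta-\alpha$ descends to $B$, and $\omega$ is $\bar\partial$-exact on $B$.
This contradicts $\int_B\omega^m>0$.
\end{proof}

\begin{theorem}\label{positive}
If $\tau>0$, the universal covering of $\cC^\circ$ is finite, and it is biholomorphic to $\C^n\setminus0$,
with the end $r\to0$ corresponding to the origin.
\end{theorem}

\begin{proof}
{\bf Step 1:} The curvature of the connection on $E_\lambda$ is a morphism $\Lambda^2E\to\End E_\lambda$ of
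bundles on $B$. By Lemma \ref{semistable} and (C),
\[
\mu_{\min}(\Lambda^2E)>0=\mu_{\max}(\End E_\lambda),
\]
so the curvature vanishes. The direct sum of these connections is an invariant flat connection on $T\cC^\circ$
with residue $\phi$. It may have torsion.

\step2 Let $N$ be the universal covering of $\cC^\circ$, which is finite by (B). The field $\xi$ lifts to $N$,
and an integer multiple of it generates a $\C^*$-action. We say that a function or form $\alpha$
has {\bf weight} $\lambda$ if $\Lie_\xi\alpha=\lambda\alpha$. A holomorphic function of positive weight tends to 0 as $r\to0$.
One of weight zero is constant. One of negative weight vanishes, being a section of a negative line bundle on
a compact orbifold.

The parallel 1-forms trivialize $T^*N$, and $\C^*$ acts on the space of these forms. For a parallel
form $\alpha$, one has $\Lie_\xi\alpha=\alpha\circ\phi$. We can therefore choose a parallel coframe
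$\alpha_1,\dots,\alpha_n$ whose weights $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\phi$.
They are positive by Lemma \ref{semistable}.

\step3 Put $f_i=\alpha_i(\xi)$. These functions have weights $\lambda_i$ and no common zeros. Write
$d\alpha_i=\frac12\sum c_{ijk}\,\alpha_j\wedge\alpha_k$, with $c_{ijk}=-c_{ikj}$. Cartan's formula gives
\[
df_i=\lambda_i\alpha_i-\sum_{j,k}c_{ijk}f_j\,\alpha_k.
\]
Write $df_1\wedge\dots\wedge df_n=J\,\alpha_1\wedge\dots\wedge\alpha_n$. The function $J$ has weight zero,
so it is constant. As $r\to0$, the homogeneous functions $c_{ijk}$ stay bounded and the $f_j$ tend to 0.
Hence $J=\prod\lambda_i\neq0$.

So $(f_1,\dots,f_n):N\to\C^n\setminus0$ is a local biholomorphism. It is proper, because
$\sum|f_i|^{1/\lambda_i}$ lies between two positive multiples of $r$. It is therefore a covering map,
and hence an isomorphism.
\end{proof}

\section{Proofs of the main results}

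\subsection{The classification theorem}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{main}]
{\bf Step 1:} Suppose that $\Sigma$ is not global. Let $Y\subset M$ be the union of its inner side and a collar.
By Proposition \ref{rational} and Claim \ref{norational}, $Y$ contains no compact curves. So the map
\eqref{remmert} is an isomorphism, and $Y$ is Stein. The inner side of $\Sigma$ is a strictly pseudoconvex
domain in $Y$, so it is Stein too. This proves (a).

Now let $\Sigma$ be global. By Propositions \ref{vertex} and \ref{cone}, $M=\cC^\circ/\langle\gamma\rangle$,
where $\cC$ is a cone and $\gamma$ is a contraction commuting with $\C^*$. The connection $\nabla$ of $M$ lifts to
$\cC^\circ$, so Section \ref{sec-cones} applies.

\step2 Assume that $\tau>0$. By Theorem \ref{positive}, the universal covering of $M$ is $\C^n\setminus0$,
and a lift $\tilde\gamma$ of $\gamma$ generates a subgroup of finite index in $\pi_1(M)$. By the Hartogs theorem,
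both $\nabla$ and the action of $\pi_1(M)$ extend to $\C^n$. The action fixes the origin and preserves $\nabla$, and
$\tilde\gamma$ contracts $\C^n$ to the origin. By Lemma \ref{linear}, $\pi_1(M)$ acts linearly in suitable
global coordinates. Thus $M$ has a flat affine structure and is finitely covered by a model of type $(+)$.

\step3 Assume that $\tau\leq0$. By Theorem \ref{nonpositive} and Proposition \ref{flat}, $M$ has a flat affine
structure, and some positive power of $\gamma$ is an element $q\in\C^*$. Here $|q|<1$, because $\gamma$ is a contraction.

The compact orbifold $B$ is locally isometric to $\C^m$ or to the ball. It is therefore the quotient of this
space by a cocompact discrete group (\cite[Chapter 13]{Th}). By the theorems of Bieberbach and Selberg, $B$ has a
finite orbifold covering $B'$ which is a torus or a smooth ball quotient. The pullback of $\cC^\circ$ to $B'$ is a
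finite covering of $\cC^\circ$. It has the form $\Tot^\circ(L^{-1})$, where $L$ is a line bundle with
$c_1(L)=[\omega]$. In particular, $L$ is ample and $c_1(K_{B'})=-\tau c_1(L)$. So
$\Tot^\circ(L^{-1})/\langle q\rangle$ is a model of type $(0)$ or $(-)$, and it finitely covers $M$.
\end{proof}

\begin{remark}
If the Stein filling of $\Sigma$ is smooth, Section \ref{sec-cones} is not needed. In this case the space $\cC$ of
Proposition \ref{vertex} is smooth, $\nabla$ extends to it, and Lemma \ref{linear} shows that $M$ is a linear Hopf
manifold. This applies when $M$ contains a global spherical shell, and covers the question of \cite{OV2} about
non-flat connections on the tangent bundle of a non-linearizable Hopf manifold.
\end{remark}

\subsection{LCK manifolds with potential, and coverings}

\begin{proof}[\upshape\bfseries Proof of Corollary \ref{lck}]
Embed $M$ in a linear Hopf manifold $H=(\C^N\setminus0)/\langle A\rangle$ (\cite{OV1, OV3}). Choose a Hermitian
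norm which is strictly decreased by $A$. A sphere centered at the origin projects to an embedded hypersurface in $H$,
transverse to $M$ for a general radius. The components of its intersection with $M$ are strictly pseudoconvex.
Their sum is dual to the restriction of a generator of $H^1(H,\Z)$. This restriction is non-zero, since otherwise $M$
would lift to $\C^N$. So one of the components is global, and Theorem \ref{main} shows that (i) implies (ii) and (iii).

Clearly, (ii) implies (i). If (iii) holds, some finite Galois covering of $M$ covers a model, and so has a
holomorphic connection. Averaging this connection over the Galois group, we obtain (i).
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Corollary \ref{covers}]
Let $\Sigma\subset\hat M$ be strictly pseudoconvex, and put $n=\dim_\C M$. Only finitely many deck transformations $g$
satisfy $g\Sigma\cap\Sigma\neq\emptyset$. By residual finiteness, $\Sigma$ embeds in an intermediate finite covering
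$M'$ of $M$. By Theorem \ref{main}, it bounds a Stein domain $W\subset M'$. A strictly plurisubharmonic Morse function
has indices at most $n$, so $\overline W$ is obtained from $\Sigma$, up to homotopy, by attaching cells of dimension at least
$n$. Hence $\pi_1(\Sigma)\to\pi_1(\overline W)$ is onto, and $\overline W$ lifts to a compact domain in $\hat M$
with boundary $\Sigma$.
\end{proof}

\end{document}
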